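\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
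\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{thm}

\title{Families over special base manifolds and the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Smooth projective families of canonically polarized manifolds over a special
  quasi-projective base are isotrivial. This was conjectured by Campana, proved
  by Jabbusch and Kebekus for bases of dimension at most three, and proved by
  Taji in general. We give a short proof that works in every dimension.

  Starting from the Viehweg-Zuo sheaf, we apply Yau's theorem and the Bochner
  formula on a compact orbifold, following a method of Enoki and
  Campana-P\u{a}un. The argument needs neither slope filtrations nor foliations
  nor estimates for conic metrics. The only input from minimal model theory is
  the existence of canonical models, which is used when the variation is three
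  or more.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

Campana has singled out a class of quasi-projective manifolds that lies at the
opposite end from those of log general type, \cite{Cam11}. Its members are
called ``special''. The special curves are $\mathbb P^1$, $\bC$, $\bC^*$ and the
elliptic curves, and it is classical that smooth families of curves of genus at
least two over these bases are isotrivial. Campana conjectured the same for
families of canonically polarized manifolds over special bases of any dimension.

Jabbusch and Kebekus proved the conjecture for bases of dimension at most three,
\cite[Thm.~1.5]{JK11b}, and Taji removed the restriction on the dimension,
\cite{Taj16}. The purpose of this note is to give a simpler proof. All varieties
are irreducible and defined over $\bC$.

\subsection{Main result}

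We use the same definition of ``special'' as \cite{JK11b}.

\begin{defn}[Special quasi-projective manifold]\label{def:special}
  A smooth quasi-projective variety $Y^\circ$ is \emph{special} if it has a
  smooth projective compactification $Y$, with snc boundary divisor $D$, such
  that $\kappa(\sF) < p$ for every $p \geq 1$ and every invertible subsheaf
  $\sF \subseteq \Omega^p_Y(\log D)$.
\end{defn}

\begin{thm}[Campana's conjecture]\label{thm:main}
  Every smooth projective family $f^\circ : X^\circ \to Y^\circ$ of canonically
  polarized manifolds over a special quasi-projective manifold is isotrivial.
\end{thm}

Apart from standard tools, the proof quotes three results, each stated where it
is used.
\begin{enumerate}
\item The existence of a Viehweg-Zuo sheaf coming from the moduli space,
  Theorem~\ref{thm:VZ}. This is also the starting point of \cite{JK11b} and
  \cite{Taj16}. It yields symmetric differentials, and the problem is to pass
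  from these to $p$-forms.
\item Yau's solution of the Calabi conjecture, on a compact orbifold,
  Theorem~\ref{thm:yau}.
\item The existence of canonical models for klt pairs of general type,
  Theorem~\ref{thm:can}. For $\dim Y^\circ \leq 3$, this is needed only for
  families of maximal variation over a threefold. In \cite{JK11b}, that case is
  quoted from \cite{KK10}.
\end{enumerate}

\subsection{Earlier work}

The proof in \cite{JK11b} develops a theory of differentials on singular
$\cC$-pairs, with adapted covers, a slope filtration and a Bogomolov-Sommese
vanishing theorem. It ends with a case analysis based on minimal models and
abundance. Taji combines the descent results of \cite{JK11b} with \cite{BCHM10}
and with the orbifold generic semipositivity theorem of Campana and P\u{a}un,
\cite{CP15}. The most direct route known to us replaces the last two ingredients
by \cite[Thm.~7.11]{CP19}; see \cite{Cla16} for an exposition. That route avoids
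minimal models. It requires the duality between pseudo-effective divisors and
movable curves, slope stability for movable classes on adapted covers, an
algebraicity criterion for foliations, and positivity of relative canonical
divisors. The foliation argument was streamlined for reduced boundaries in
\cite{Sch17} and carried over to Deligne-Mumford stacks in \cite{CMZ26}.

The work closest to ours is \cite{CP16}. There, Campana and P\u{a}un bound the
degree of subsheaves of logarithmic tensors, using Enoki's idea of prescribing
the Ricci curvature, \cite{Eno88}. Their boundary is reduced, so that multiple
fibers of the moduli map are not accounted for. Their proof rests on the uniform
estimates for conic metrics of \cite{CGP13} and on a limit in five parameters.
Guenancia and Taji prove a related semistability theorem for fractional
boundaries, using conic and cuspidal metrics and pluripotential theory,
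\cite{GT22}.

Our Proposition~\ref{prop:degree} is the analogue of \cite[Thm.~1.1]{CP16} for
$\cC$-pairs, and the volume argument of Section~\ref{sec:big} is that of
\cite{CP15, CP16, Taj16}. What we contribute are two simplifications.
\begin{itemize}
\item Logarithmic poles can be exchanged for finite multiplicities without
  changing the degree inequality at all. We can therefore work on a compact
  orbifold, where all metrics and tensors are smooth. One parameter and one
  error term remain, and the latter is bounded by integration by parts.
\item Campana's orbifold base can be read off from the prime divisors of the
  given compactification $Y$. The descent theory of \cite[Sects.~2--5 and
  10]{JK11b} is then replaced by one local computation and
  Proposition~\ref{prop:base}.
\end{itemize}

\subsection{Outline of the paper}

In Part~\ref{P1} we show that logarithmic tensors which come generically from
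the target of a rational map are tensors on a $\cC$-pair $(Z,\Delta)$. In
Part~\ref{P2} we prove that $K_Z+\Delta$ is big if the tensors of $(Z,\Delta)$
contain a big line bundle. Theorem~\ref{thm:main} is deduced in Part~\ref{P3}.

The idea is visible in the following situation. Suppose that $Y = Y^\circ$ is
projective of dimension $n$, that $(\Omega^1_Y)^{\otimes m}$ contains an ample
line bundle $\sO_Y(A)$, and that $c_1(K_Y)$ contains a semipositive form $\eta$.
By Yau's theorem, each ample class $H$ contains a K\"ahler form with Ricci form
$-\eta$. The Bochner formula then gives $A \cdot H^{n-1} \leq m\, K_Y \cdot
H^{n-1}$. For $H = K_Y+tA$, the Khovanskii-Teissier inequality turns this into
$(K_Y+tA)^n \geq A^n/m^n$. Letting $t \to 0$, we find that $K_Y$ is big, so that
$Y$ is not special.

\part{$\cC$-PAIRS AND THEIR TENSORS}\label{P1}

\section{$\cC$-tensors}

The notions of this section are due to Campana, \cite{Cam11}. The name
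``$\cC$-pair'' is taken from \cite{JK11b}.

\subsection{Regularity along a divisor}

Let $Z$ be a smooth variety of dimension $n$ and let $\tau$ be a \emph{rational
  $m$-tensor}, that is, a rational section of $(\Omega^1_Z)^{\otimes m}$. Given
a prime divisor $P \subset Z$, choose rational functions $z_1, \ldots, z_n$ that
are coordinates near a general point of $P$, with $P = \{z_1=0\}$. Set $\xi_1 :=
dz_1/z_1$ and $\xi_i := dz_i$ for $i \geq 2$, and write
$$
\tau = \sum_{I = (i_1, \ldots, i_m)} a_I \cdot \xi_{i_1} \otimes \cdots \otimes
\xi_{i_m}, \qquad a_I \in \bC(Z).
$$
Let $k(I)$ be the number of entries of $I$ that are equal to $1$.

\begin{defn}[$e$-regularity]
  Let $e \in \bN^+ \cup \{\infty\}$. The tensor $\tau$ is \emph{$e$-regular
    along $P$} if $\ord_P(a_I) \geq k(I)/e$ for all $I$, where $k(I)/\infty :=
  0$.
\end{defn}

Thus $1$-regular means regular, and $\infty$-regular means that $\tau$ has at
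most logarithmic poles. The condition becomes weaker as $e$ grows.

\begin{lem}[Pull-back of tensors]\label{lem:local}
  Let $g : W \to Z$ be a holomorphic map from a connected complex manifold, with
  $g(W) \not\subseteq P$. Let $E$ be a component of $g^*P$, of multiplicity $r$,
  such that $g|_E : E \to P$ is generically submersive. Then
  \begin{enumerate}
  \item $g^*\tau$ is regular along $E$ if and only if $\tau$ is $r$-regular
    along $P$, and
  \item $g^*\tau$ has at most logarithmic poles along $E$ if and only if $\tau$
    is $\infty$-regular along $P$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Near a general point of $E$ there are coordinates $w_1, w_2, \ldots$ such that
  $g^*z_1 = w_1^r$ and $g^*z_i = w_i$ for $2 \leq i \leq n$. In these
  coordinates,
  $$
  g^*\tau = \sum_I r^{k(I)} \cdot \frac{g^*a_I}{w_1^{k(I)}} \cdot dw_{i_1}
  \otimes \cdots \otimes dw_{i_m}.
  $$
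  Both assertions follow, since $\ord_E(g^*a_I) = r \cdot \ord_P(a_I)$.
\end{proof}

Applied to a local cyclic cover branched along $P$, the lemma shows that
$e$-regularity does not depend on the choice of the $z_i$.

\subsection{The sheaf of $\cC$-tensors}

\begin{defn}[Snc $\cC$-pairs and $\cC$-tensors]
  An \emph{snc $\cC$-pair} $(Z,\Delta)$ consists of a smooth projective variety
  $Z$ of positive dimension and a $\bQ$-divisor with snc support,
  $$
  \Delta = \sum_P \bigl( 1 - \tfrac{1}{e_P} \bigr) \cdot P, \qquad e_P \in \bN^+
  \cup \{\infty\}.
  $$
  The sum runs over all prime divisors, and $e_P = 1$ for all but finitely many
  $P$. For $m \geq 1$, let $\sT^m(Z,\Delta)$ be the sheaf whose sections over an
  open set $U$ are the rational $m$-tensors that are $e_P$-regular along every
  $P$ meeting $U$.
\end{defn}

\begin{obs}\label{obs:basic}
  Products of $\cC$-tensors are $\cC$-tensors, and $\sT^m(Z,\Delta)$ is
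  contained in $\Omega^1_Z(\log \lceil \Delta \rceil)^{\otimes m}$. A
  pluricanonical form
  $$
  a \cdot (dz_1 \wedge \cdots \wedge dz_n)^{\otimes \ell} = a z_1^\ell \cdot
  (\xi_1 \wedge \cdots \wedge \xi_n)^{\otimes \ell},
  $$
  viewed as an $n\ell$-tensor, involves only indices $I$ with $k(I) = \ell$. It
  is therefore $e$-regular along $P$ if and only if $\ord_P(a) \geq
  -\ell(1-1/e)$. Whenever $\ell\Delta$ is integral, we obtain an inclusion
  $\sO_Z\bigl(\ell(K_Z+\Delta)\bigr) \subseteq \sT^{n\ell}(Z,\Delta)$.
\end{obs}

\section{The $\cC$-pair associated with a rational map}

\begin{setup}\label{setup:map}
  Let $Y$ be a smooth projective variety, $D \subset Y$ a reduced snc divisor,
  and $Y \dashrightarrow M$ a dominant rational map to a variety of dimension $n
  \geq 1$. We call a rational tensor on $Y$ \emph{transverse} if it is a
  $\bC(Y)$-linear combination of pull-backs of rational tensors on $M$.
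\end{setup}

\begin{prop}[Descent of transverse tensors]\label{prop:base}
  In Setup~\ref{setup:map}, there exist an snc $\cC$-pair $(Z,\Delta)$ of
  dimension $n$ and a dominant rational map $\pi : Y \dashrightarrow Z$ such
  that, for all $m \geq 1$, pull-back gives a bijection
  $$
  \pi^* : H^0\bigl(Z,\, \sT^m(Z,\Delta)\bigr) \longrightarrow \bigl\{ \sigma \in
  H^0\bigl(Y,\, \Omega^1_Y(\log D)^{\otimes m}\bigr) \bigm| \sigma \text{ is
    transverse} \bigr\}.
  $$
\end{prop}
\begin{proof}
  \emph{Step 1: construction.} Let $\bK$ be the algebraic closure of $\bC(M)$ in
  $\bC(Y)$. By flattening, \cite[I, Thm.~5.2.2]{RG71}, there are a projective
  variety $Z_1$ with function field $\bK$ and a projective birational morphism
  $Y_1 \to Y$ such that the induced map $Y_1 \to Z_1$ is an equidimensional
  morphism. The image in $Z_1$ of any prime divisor of $Y$ thus has dimension at
  least $n-1$. The same is then true for its image in any resolution $Z$ of
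  $Z_1$. Fix a projective resolution $Z$, with induced map $\pi : Y
  \dashrightarrow Z$.

  Every prime divisor $E \subset Y$ dominates either $Z$ or a prime divisor $P
  \subset Z$. In the second case, let $r_E$ be the multiplicity of $E$ in
  $\pi^*P$. Set
  $$
  e_P := \inf \{ r_E \mid E \subset Y \text{ dominates } P \text{ and } E
  \not\subseteq D \}, \qquad \inf \emptyset := \infty.
  $$
  Since $\pi$ is a smooth morphism on a dense open subset of $Y \setminus D$, we
  have $e_P = 1$ for all but finitely many $P$. Set $\Delta := \sum (1-1/e_P)
  \cdot P$. The number $e_P$ depends only on the valuation $\ord_P$ of $\bK$.
  After replacing $Z$ by a log resolution of $(Z,\Delta)$ and defining $\Delta$
  anew, we may therefore assume that $\Delta$ has snc support.

  \smallskip

  \emph{Step 2: pull-back.} Let $\tau$ be a global section of $\sT^m(Z,\Delta)$.
  The tensor $\pi^*\tau$ is transverse, because $\bK$ is algebraic over
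  $\bC(M)$. To see that it is a section of $\Omega^1_Y(\log D)^{\otimes m}$, it
  suffices to look at each prime divisor $E \subset Y$. If $E$ dominates $Z$,
  then $\pi^*\tau$ is regular along $E$. If $E$ dominates a divisor $P$, then
  $\pi^*\tau$ has at most logarithmic poles along $E$ by Lemma~\ref{lem:local}.
  If moreover $E \not\subseteq D$, then $r_E \geq e_P$, and the lemma shows that
  $\pi^*\tau$ is regular along $E$.

  \smallskip

  \emph{Step 3: descent.} Injectivity of $\pi^*$ is clear. Let $\sigma$ be a
  transverse section. Choose a transcendence basis $x_1, \ldots, x_n$ of $\bK$
  and write
  $$
  \sigma = \sum_I b_I \cdot dx_{i_1} \otimes \cdots \otimes dx_{i_m}, \qquad b_I
  \in \bC(Y).
  $$
  Let $Y' \to Y$ be a log resolution of $(Y,D)$ on which $\pi$ becomes a
  morphism $\pi'$. On $Y'$, the tensor $\sigma$ has at most logarithmic poles
  along every prime divisor $E$. If $E$ dominates $Z$, then the $x_i$ and an
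  equation of $E$ are part of a coordinate system near a general point of $E$,
  so that no $b_I$ has a pole along $E$. The $b_I$ are thus regular on the
  general fiber of $\pi'$, which is projective and connected. It follows that
  $b_I \in \bK$, and that $\sigma = \pi^*\tau$ for a rational tensor $\tau$ on
  $Z$.

  It remains to show that $\tau$ is $e_P$-regular along each $P$. If $e_P <
  \infty$, apply part (1) of Lemma~\ref{lem:local} to a divisor $E \not\subseteq
  D$ of $Y$ that dominates $P$ with $r_E = e_P$. If $e_P = \infty$, apply part
  (2) to any component of $(\pi')^*P$ that dominates $P$.
\end{proof}

\part{POSITIVITY OF THE CANONICAL DIVISOR}\label{P2}

\section{A degree inequality for $\cC$-tensors}

\subsection{K\"ahler orbifolds}\label{ssec:orb}

Let $(Z,\Delta)$ be an snc $\cC$-pair of dimension $n$ with $\lfloor \Delta
\rfloor = 0$. Locally, $\Delta = \sum_i (1-1/e_i) \cdot \{z_i = 0\}$ with all
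$e_i$ finite. The maps $w \mapsto (w_1^{e_1}, \ldots, w_n^{e_n})$ are the charts
of a compact effective orbifold $\cZ$ with underlying space $Z$. Functions and
tensors on $\cZ$ are called smooth, holomorphic or positive if they are so in
these charts. Stokes' theorem and the Poincar\'e inequality hold as they do on a
manifold, \cite[Sects.~2--3]{Fau19}.

We set $dd^c = \frac{\sqrt{-1}}{2\pi} \partial \bar\partial$, and normalize
curvature and Ricci forms so that they represent Chern classes. We will use two
standard facts.
\begin{enumerate}
\item Sections of $\sT^m(Z,\Delta)$ are holomorphic tensors on $\cZ$, by
  Lemma~\ref{lem:local} and Hartogs' theorem. Local generators of
  $\sO_Z\bigl(\ell(K_Z+\Delta)\bigr)$ become nowhere vanishing pluricanonical
  forms. In particular, $-\Ric \omega$ represents $c_1(K_Z+\Delta)$ for every
  K\"ahler form $\omega$ on $\cZ$.
\item If $H$ is an ample $\bQ$-divisor, then $c_1(H)$ contains a K\"ahler form
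  on $\cZ$. Indeed, let $\omega_Z \in c_1(H)$ be a K\"ahler form on $Z$, let
  $s_P$ be the canonical section of $\sO_Z(P)$, and consider
  $$
  \omega_Z + c \cdot \sum\nolimits_{e_P > 1} dd^c |s_P|^{2/e_P},
  $$
  for smooth Hermitian norms. Each form $dd^c |s_P|^{2/e_P}$ is smooth on $\cZ$
  and bounded below by a constant multiple of $-\omega_Z$. Along $P = \{w_i =
  0\}$, it is a positive multiple of $\sqrt{-1}\, dw_i \wedge d\bar w_i$. The
  sum is therefore positive on $\cZ$ for small $c > 0$.
\end{enumerate}

\begin{thm}[{Yau's theorem for orbifolds, \cite{Yau78}, \cite[Thm.~1.1]{Fau19}}]\label{thm:yau}
  Let $(\cZ,\omega_0)$ be a compact effective K\"ahler orbifold of dimension $n$
  and let $F$ be a smooth real function with $\int e^F \omega_0^n = \int
  \omega_0^n$. Then there is a smooth real function $\varphi$ such that $\omega
  := \omega_0 + dd^c\varphi$ is a K\"ahler form with $\omega^n = e^F
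  \omega_0^n$. \qed
\end{thm}

\begin{lem}[{Bochner inequality, cf.~\cite{Eno88, CP16}}]\label{lem:bochner}
  In the setting above, let $A$ be a divisor with $\sO_Z(A) \subseteq
  \sT^m(Z,\Delta)$. Let $\omega$ be a K\"ahler form on $\cZ$, and let $\eta \geq
  0$ be a smooth $(1,1)$-form, not necessarily closed, such that $-\Ric \omega
  \leq \eta$. Then
  $$
  \int c_1(A) \wedge \omega^{n-1} \leq m \int \eta \wedge \omega^{n-1}.
  $$
\end{lem}
\begin{proof}
  The inclusion is a non-zero holomorphic section $\sigma$ of
  $(\Omega^1_{\cZ})^{\otimes m} \otimes \sO(-A)$. Equip this bundle with the
  metric induced by $\omega$ and by a smooth metric on $\sO(A)$ with curvature
  form $\alpha$. Let $\Theta$ be its curvature.

  Since $\omega$ is K\"ahler, the $\omega$-trace of the curvature of
  $\Omega^1_{\cZ}$ is an endomorphism whose eigenvalues are those of $-\Ric
  \omega$ with respect to $\omega$. They are at most $\tr_\omega \eta$, because
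  $-\Ric\omega \leq \eta$ and $\eta \geq 0$. The eigenvalues of $\tr_\omega
  \Theta$ are thus at most $\tr_\omega(m\eta-\alpha)$. For $\delta > 0$, the
  Bochner formula for $dd^c|\sigma|^2$ and the Cauchy-Schwarz inequality give
  $$
  \tr_\omega dd^c \log \bigl( |\sigma|^2+\delta \bigr) \geq - \frac{\langle
    (\tr_\omega\Theta) \sigma, \sigma \rangle}{|\sigma|^2+\delta} \geq
  \frac{|\sigma|^2}{|\sigma|^2+\delta} \cdot \tr_\omega(\alpha - m\eta).
  $$
  The left hand side has integral zero against $\omega^n$. The claim follows by
  dominated convergence as $\delta \to 0$.
\end{proof}

\subsection{The degree inequality}

The next proposition is the main step of the proof.

\begin{prop}[Degree of a sheaf of $\cC$-tensors]\label{prop:degree}
  Let $(Z,\Delta)$ be any snc $\cC$-pair of dimension $n$, and let $A$ be a
  divisor with $\sO_Z(A) \subseteq \sT^m(Z,\Delta)$. Let $N$ be a nef
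  $\bQ$-divisor such that $L := K_Z+\Delta+N$ is big. Then every nef
  $\bQ$-divisor $H$ satisfies
  \begin{equation}\label{eq:degree}
    A \cdot H^{n-1} \leq m\, L \cdot H^{n-1}.
  \end{equation}
\end{prop}
\begin{proof}
  \emph{Step 1: reduction to an orbifold.} By continuity, we may assume that $N$
  and $H$ are ample. Set $S := \lfloor \Delta \rfloor$. A $km$-tensor with
  logarithmic poles along a component of $S$ becomes $km$-regular there when it
  is multiplied by an equation of $S$. For all $k \geq 1$, we thus have
  $$
  \sO_Z(kA-S) \subseteq \sT^{km}\bigl(Z,\, \Delta - \tfrac{1}{km} S \bigr).
  $$
  If $k$ is large, then $L - \frac{1}{km}S$ is still big.
  Inequality~\eqref{eq:degree} for these new data reads $(kA-S) \cdot H^{n-1}
  \leq (kmL-S) \cdot H^{n-1}$, which is equivalent to the original one. We may
  therefore assume that $\lfloor \Delta \rfloor = 0$, and work on the orbifold
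  $\cZ$ of Section~\ref{ssec:orb}.

  \smallskip

  \emph{Step 2: a cut-off function.} Choose K\"ahler forms $\omega_0 \in c_1(H)$
  and $\nu \in c_1(N)$ on $\cZ$. The form $\theta := \nu - \Ric \omega_0$
  represents $c_1(L)$. Fix $C_0 > 0$ with $-C_0\omega_0 \leq \theta \leq
  C_0\omega_0$. For sufficiently divisible $\ell$, the line bundle $\sO(\ell L)$
  has a non-zero section $s$, and a smooth metric on $\cZ$ with curvature
  $\ell\theta$. Scale $s$ so that $\psi := \frac{1}{\ell} \log |s|^2 \leq 0$.
  The function $\psi$ is integrable, and $dd^c\psi = -\theta$ away from the
  zeros of $s$.

  Fix a smooth convex function $\chi$ on $\mathbb R$ that is constant for $x
  \leq -2$ and equal to $x$ for $x \geq -1$. Then $0 \leq \chi' \leq 1$, and
  $1-\chi'(x) \leq -\chi(x)$ for all $x \leq 0$. For $0 < \eps < 1$, set
  $$
  u := -\chi(\eps\psi) \qquad \text{and} \qquad \psi_\eps := -u/\eps.
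  $$
  These functions are constant near the zeros of $s$, hence smooth on $\cZ$.
  Convexity of $\chi$ gives $\psi \leq \psi_\eps \leq 0$ and $dd^c \psi_\eps
  \geq -\chi'(\eps\psi) \cdot \theta$. It follows that
  \begin{equation}\label{eq:u}
    0 \leq u \leq \min \{ 2,\, \eps|\psi| \}, \qquad dd^c u \leq \eps C_0\,
    \omega_0,
  \end{equation}
  and that
  $$
  \eta := \theta + dd^c\psi_\eps + C_0 u\, \omega_0 \geq \bigl(
  1-\chi'(\eps\psi) \bigr)\, \theta + C_0 u\, \omega_0 \geq 0.
  $$

  \smallskip

  \emph{Step 3: the metric.} From now on, $C$ denotes positive constants that do
  not depend on $\eps$. Set $c_\eps := \int \omega_0^n / \int e^{\psi_\eps}
  \omega_0^n$. Theorem~\ref{thm:yau} gives a K\"ahler form $\omega = \omega_0 +
  dd^c\varphi$ with
  $$
  \omega^n = c_\eps\, e^{\psi_\eps}\, \omega_0^n \qquad \text{and} \qquad \int
  \varphi\, \omega_0^n = 0.
  $$
  Since $\psi \leq \psi_\eps \leq 0$, we have $\omega^n \leq C\omega_0^n$.
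  Further, $-\Ric\omega = \theta - \nu + dd^c\psi_\eps \leq \eta$. By
  Lemma~\ref{lem:bochner},
  \begin{equation}\label{eq:error}
    A \cdot H^{n-1} \leq m\, L \cdot H^{n-1} + mC_0 \int u\, \omega_0 \wedge
    \omega^{n-1}.
  \end{equation}

  \smallskip

  \emph{Step 4: the error term.} For $0 \leq j \leq n-1$, consider the closed
  positive form $T_j := \omega^j \wedge \omega_0^{n-1-j}$, and the seminorm
  given by $\|h\|_j^2 := \int dh \wedge d^c h \wedge T_j$. Integration by parts
  and the Poincar\'e inequality for $\omega_0$ give the classical energy
  estimate
  $$
  \sum_{j=0}^{n-1} \|\varphi\|_j^2 = \int \varphi\, (\omega_0^n - \omega^n) \leq
  C \int |\varphi|\, \omega_0^n \leq C \|\varphi\|_0.
  $$
  Hence $\|\varphi\|_j \leq C$ for all $j$. On the other hand, \eqref{eq:u}
  yields
  $$
  \|u\|_j^2 = \int (2-u)\, dd^c u \wedge T_j \leq 2\eps C_0 \int \omega_0 \wedge
  T_j = 2\eps C_0\, H^n.
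  $$
  Now $\omega_0 \wedge \omega^{n-1} = \omega_0^n + \sum_{j=0}^{n-2} dd^c\varphi
  \wedge T_j$. Integrating by parts and using the Cauchy-Schwarz inequality, we
  obtain
  $$
  \int u\, \omega_0 \wedge \omega^{n-1} \leq \eps \int |\psi|\, \omega_0^n +
  \sum_{j=0}^{n-2} \|u\|_j \cdot \|\varphi\|_j \leq C \sqrt{\eps}.
  $$
  Letting $\eps \to 0$ in \eqref{eq:error} proves \eqref{eq:degree}.
\end{proof}

\section{A criterion for $K_Z+\Delta$ to be big}\label{sec:big}

We apply Proposition~\ref{prop:degree} to the polarization given by a canonical
model. In dimension three, the following theorem is part of the classical log
minimal model program, \cite{Kol92}.

\begin{thm}[{Existence of canonical models, \cite[Thm.~1.2]{BCHM10}}]\label{thm:can}
  Let $Z$ be a smooth projective variety and $\Gamma$ an effective $\bQ$-divisor
  such that $(Z,\Gamma)$ is klt and $K_Z+\Gamma$ is big. Then there exist a
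  normal projective variety $Z_c$, an ample $\bQ$-divisor $L_c$ on $Z_c$, and a
  birational map $Z \dashrightarrow Z_c$ whose inverse contracts no divisor,
  with the following property. For every common resolution $\lambda : W \to Z$,
  $q : W \to Z_c$, the divisor $\lambda^*(K_Z+\Gamma) - q^*L_c$ is effective and
  $q$-exceptional. \qed
\end{thm}

\begin{prop}[{Bigness criterion, cf.~\cite{CP15, Taj16, CP19}}]\label{prop:big}
  Let $(Z,\Delta)$ be an snc $\cC$-pair of dimension $n$. If one of the sheaves
  $\sT^m(Z,\Delta)$ contains a big invertible sheaf, then $K_Z+\Delta$ is big.
\end{prop}
\begin{proof}
  Some power of a big invertible sheaf contains an ample one. Replacing $m$ by a
  multiple, we may assume that $\sO_Z(A) \subseteq \sT^m(Z,\Delta)$ with $A$
  ample. Set $L_t := K_Z+\Delta+tA$. We claim that for all rational $t > 0$,
  \begin{equation}\label{eq:gap}
    \vol(L_t) > 0 \quad \Longrightarrow \quad \vol(L_t) \geq A^n/m^n.
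  \end{equation}
  The function $t \mapsto \vol(L_t)$ is continuous, \cite[Sect.~2.2.C]{Laz04},
  and positive for large $t$. By \eqref{eq:gap}, it omits the open interval $(0,
  A^n/m^n)$ for $t \geq 0$. The claim thus implies $\vol(L_0) > 0$, as required.

  To prove \eqref{eq:gap}, assume that $L_t$ is big. For a small rational $b >
  0$, the divisor $tA+b\Delta$ is ample. Adding to $(1-b)\Delta$ a general
  effective $\bQ$-divisor in its class, we find a klt pair $(Z,\Gamma)$ with
  $K_Z+\Gamma \sim_{\bQ} L_t$. Apply Theorem~\ref{thm:can}, choosing $\lambda$
  to be a log resolution of $(Z,\Delta)$. The divisor $H := q^*L_c$ is nef, and
  $H^n = \vol(L_t) > 0$.

  Let $\Delta_W$ be the sum of the strict transform of $\Delta$ and the reduced
  $\lambda$-exceptional divisor. Sections of $\sT^m(Z,\Delta)$ have logarithmic
  poles by Observation~\ref{obs:basic}, and so do their pull-backs. Hence
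  $\sO_W(\lambda^*A) \subseteq \sT^m(W,\Delta_W)$. Since $(Z,\Delta)$ is log
  canonical and every $\lambda$-exceptional divisor is $q$-exceptional, we have
  $$
  K_W + \Delta_W + t\lambda^*A \sim_{\bQ} H + F,
  $$
  where $F$ is effective and $q$-exceptional. In particular, this divisor is
  big, and $F \cdot H^{n-1} = 0$. The Khovanskii-Teissier inequality,
  \cite[Thm.~1.6.1]{Laz04}, and Proposition~\ref{prop:degree}, applied on
  $(W,\Delta_W)$ with $N = t\lambda^*A$, now give
  $$
  (A^n)^{\frac{1}{n}} \cdot (H^n)^{\frac{n-1}{n}} \leq \lambda^*A \cdot H^{n-1}
  \leq m\, (H+F) \cdot H^{n-1} = m\, H^n.
  $$
  This is \eqref{eq:gap}.
\end{proof}

\begin{rem}[Curves and surfaces]
  Theorem~\ref{thm:can} is not needed if $n \leq 2$. In that case, if $t \geq 0$
  is rational and $L_t$ is big, Proposition~\ref{prop:degree} says precisely
  that $L_{t-1/m}$ is pseudo-effective. Then $L_{t'}$ is big for all $t' >
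  t-1/m$, and we reach $L_0$ in finitely many steps.
\end{rem}

\part{PROOF OF CAMPANA'S CONJECTURE}\label{P3}

\section{Proof of Theorem~\ref*{thm:main}}

\subsection{The Viehweg-Zuo sheaf}

\begin{setup}\label{setup:main}
  Let $f^\circ : X^\circ \to Y^\circ$ be a non-isotrivial smooth projective
  family of canonically polarized manifolds over a smooth quasi-projective
  variety. Let $Y$ be any smooth projective compactification of $Y^\circ$ with
  snc boundary $D$. Write $\mu : Y^\circ \to \mathfrak M$ for the map to the
  coarse moduli space and $M$ for the closure of its image. Set $n := \dim M =
  \Var(f^\circ) \geq 1$.
\end{setup}

The family enters the proof only through the following theorem of Viehweg and
Zuo, in the refined form given in \cite{JK11a}.

\begin{thm}[{Viehweg-Zuo sheaves, \cite[Thm.~1.4(i)]{VZ02}, \cite[Thm.~1.4]{JK11a}}]\label{thm:VZ}
  In Setup~\ref{setup:main}, let $\sB \subseteq \Omega^1_Y(\log D)$ be the
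  saturated subsheaf that agrees generically with the image of $d\mu :
  \mu^*\Omega^1_{\mathfrak M} \to \Omega^1_{Y^\circ}$. Then, for some $m \geq
  1$, the sheaf $\Sym^m \sB$ contains an invertible sheaf $\sA$ with
  $\kappa(\sA) \geq n$. \qed
\end{thm}

\subsection{End of proof}

We have to show that in Setup~\ref{setup:main}, the pair $(Y,D)$ violates the
condition of Definition~\ref{def:special}. Let $(Z,\Delta)$ and $\pi$ be given
by Proposition~\ref{prop:base}, applied to $\mu : Y \dashrightarrow M$.

Replacing $\sA$ by a power and $m$ by the corresponding multiple, we find
sections $\sigma_0, \ldots, \sigma_n$ of $\sA$ whose ratios $\sigma_1/\sigma_0,
\ldots, \sigma_n/\sigma_0$ are algebraically independent. The $\sigma_i$ are
transverse sections of $\Omega^1_Y(\log D)^{\otimes m}$. By
Proposition~\ref{prop:base}, we have $\sigma_i = \pi^*\tau_i$ for sections
$\tau_i$ of $\sT^m(Z,\Delta)$. Comparing coefficients, we see that the functions
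$g_i := \sigma_i/\sigma_0$ lie in $\bC(Z)$, and that $\tau_i = g_i\tau_0$.
Consider the divisor
$$
A := \sum_{P \subset Z} \max_{0 \leq i \leq n} \{ -\ord_P(g_i) \} \cdot P.
$$
It is big, since $1, g_1, \ldots, g_n$ are sections of $\sO_Z(A)$. At the
generic point of each $P$, one of these sections generates $\sO_Z(A)$.
Multiplication by $\tau_0$ therefore embeds $\sO_Z(A)$ into $\sT^m(Z,\Delta)$.
By Proposition~\ref{prop:big}, the divisor $K_Z+\Delta$ is big.

Let $\sF \subseteq \Omega^n_Y(\log D)$ be the saturated subsheaf that is
generically spanned by the pull-back of a non-zero rational $n$-form on $Z$. It
is reflexive of rank one, hence invertible. Let $\ell \geq 1$ be such that
$\ell\Delta$ is integral. By Observation~\ref{obs:basic} and
Proposition~\ref{prop:base}, sections of $\sO_Z\bigl(\ell(K_Z+\Delta)\bigr)$
pull back to sections of $\Omega^1_Y(\log D)^{\otimes n\ell}$. These lie
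generically in $\sF^{\otimes \ell}$, which is a subbundle outside a set of
codimension at least two. They are thus sections of $\sF^{\otimes \ell}$, and
$$
\kappa(\sF) \geq \kappa(K_Z+\Delta) = n.
$$
As the compactification $Y$ was arbitrary, $Y^\circ$ is not special.
Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal
  models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23}
  (2010), 405--468.

\bibitem[Cam11]{Cam11}
F.~Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification
  bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math.
  Jussieu \textbf{10} (2011), 809--934.

\bibitem[CGP13]{CGP13}
F.~Campana, H.~Guenancia, and M.~P\u{a}un, \emph{Metrics with cone singularities
  along normal crossing divisors and holomorphic tensor fields}, Ann. Sci.
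  \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 879--916.

\bibitem[CP15]{CP15}
F.~Campana and M.~P\u{a}un, \emph{Orbifold generic semi-positivity: an
  application to families of canonically polarized manifolds}, Ann. Inst.
  Fourier \textbf{65} (2015), 835--861.

\bibitem[CP16]{CP16}
F.~Campana and M.~P\u{a}un, \emph{Positivity properties of the bundle of
  logarithmic tensors on compact K\"ahler manifolds}, Compos. Math. \textbf{152}
  (2016), 2350--2370, arXiv:1407.3431.

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational
  stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129}
  (2019), 1--49, arXiv:1508.02456.

\bibitem[CMZ26]{CMZ26}
S.~Casalaina-Martin and S.~Zhjeqi, \emph{Foliations, slope stability, and
  positivity of log canonical bundles on Deligne-Mumford stacks},
  arXiv:2605.26443.

\bibitem[Cla16]{Cla16}
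B.~Claudon, \emph{Semi-positivity of logarithmic cotangent bundle and
  Shafarevich-Viehweg's conjecture, after Campana, P\u{a}un, Taji}, S\'eminaire
  Bourbaki (in French), arXiv:1603.09568.

\bibitem[Eno88]{Eno88}
I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler
  spaces}, Geometry and analysis on manifolds, Lecture Notes in Math., vol.
  1339, Springer, 1988, pp.~118--126.

\bibitem[Fau19]{Fau19}
M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math.
  \textbf{37} (2019), 382--409, arXiv:1710.11561.

\bibitem[GT22]{GT22}
H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka-Yau inequality
  for minimal pairs}, Geom. Topol. \textbf{26} (2022), 1435--1482.

\bibitem[JK11a]{JK11a}
K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of differentials coming from
  coarse moduli spaces}, Ann. Inst. Fourier \textbf{61} (2011), 2277--2290,
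  arXiv:0904.2445.

\bibitem[JK11b]{JK11b}
K.~Jabbusch and S.~Kebekus, \emph{Families over special base manifolds and a
  conjecture of Campana}, Math. Z. \textbf{269} (2011), 847--878,
  arXiv:0905.1746.

\bibitem[KK10]{KK10}
S.~Kebekus and S.~J. Kov\'acs, \emph{The structure of surfaces and threefolds
  mapping to the moduli stack of canonically polarized varieties}, Duke Math. J.
  \textbf{155} (2010), 1--33.

\bibitem[Kol92]{Kol92}
J.~Koll\'ar et~al., \emph{Flips and abundance for algebraic threefolds},
  Ast\'erisque \textbf{211} (1992).

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[RG71]{RG71}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
  Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sch17]{Sch17}
C.~Schnell, \emph{On a theorem of Campana and P\u{a}un}, \'Epijournal G\'eom.
  Alg\'ebrique \textbf{1} (2017), Art.~8.

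\bibitem[Taj16]{Taj16}
B.~Taji, \emph{The isotriviality of smooth families of canonically polarized
  manifolds over a special quasi-projective base}, Compos. Math. \textbf{152}
  (2016), 1421--1434.

\bibitem[VZ02]{VZ02}
E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth
  minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002,
  pp.~279--328.

\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the
  complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31}
  (1978), 339--411.

\end{thebibliography}

\end{document}
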